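\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\sO}{\mathcal O}
\newcommand{\sH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Q}{Q}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Lex}{Lex}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\colim}{colim}
\newcommand{\iHom}{\underline{\Hom}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
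\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ejs}[thm]{Examples}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{Pro-algebraic groups and commutative Hopf categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Affine group schemes over a field are equivalent to commutative Hopf algebras. We prove the corresponding theorem for groups that need not be affine: $G\mapsto\QCoh(G)$ is a contravariant equivalence between pro-algebraic groups and commutative Hopf categories whose counit has no non-trivial tensor automorphisms. The field is arbitrary, and we assume no base variety, fibre functor, duals or noetherian condition. This gives intrinsic descriptions of all algebraic groups, abelian varieties and quasi-compact group schemes. We also show that an arbitrary commutative Hopf category is an extension of a pro-algebraic group by the classifying stack of a commutative affine group scheme.
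\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A duality theory for a class of groups replaces each group by an object of linear algebra, and it has two questions to answer. The first is \emph{reconstruction}: does the linear object determine the group? The second is \emph{recognition}: which linear objects occur? For affine group schemes over a field $\Bbbk$ there are two complete answers, given by commutative Hopf algebras and by neutral Tannakian categories \cite{Sa,DM}. Neither says anything about an abelian variety, whose regular functions are constant and whose linear representations are trivial.

Rittatore, del \'Angel and Ferrer Santos \cite{RAF} extend both answers to affine extensions $G\to A$ of an abelian variety. They replace Hopf algebras by Hopf sheaves on $A$, and vector spaces by homogeneous vector bundles on $A$. In both cases $A$ is given in advance and the axioms refer to it, so the non-affine part of the group is an input of the theory. One would like a linear structure, defined without reference to geometry, that describes all algebraic groups in the way that Hopf algebras describe the affine ones. We show that such a structure exists one categorical level up.

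A \emph{commutative Hopf category} is a locally finitely presented abelian tensor category $\sH$, with tensor functors
\[
\Delta:\sH\to\sH\boxtimes\sH,\qquad \varepsilon:\sH\to\Vect_\Bbbk,\qquad \mathsf S:\sH\to\sH
\]
that satisfy the identities of a Hopf algebra up to isomorphism (Definition \ref{def:hopf}). By an \emph{algebraic group} we mean any group scheme of finite type over $\Bbbk$. A \emph{pro-algebraic group} is a pro-object $G=(G_\alpha)$ of the category of algebraic groups. By the descending chain condition on closed subgroups, we can and do take the transition morphisms to be faithfully flat. They need not be affine. The category $\QCoh(G)=\operatorname{Ind}\bigl(\colim\Coh(G_\alpha)\bigr)$ is a commutative Hopf category.

\begin{thmA}
Let $\Bbbk$ be any field.

\noindent\emph{(1) Reconstruction.} The contravariant functor $G\mapsto\QCoh(G)$, from pro-algebraic groups to commutative Hopf categories, is fully faithful.

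\noindent\emph{(2) Recognition.} For a commutative Hopf category $\sH$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\sH\simeq\QCoh(G)$ for a pro-algebraic group $G$;
\item[(b)] every object of $\sH$ is a subquotient of a direct sum of copies of the unit;
\item[(c)] the group functor $\Aut^\otimes(\varepsilon)$ is trivial.
\end{enumerate}
\end{thmA}

The substance of the theorem is part (2). Ordinary Hopf algebras are the case in which the unit is a projective generator. Weakening this to (b) produces every abelian variety and every algebraic group, and nothing beyond their limits. Corollary \ref{cor:dict} identifies the Hopf categories of quasi-compact group schemes, of algebraic groups and of abelian varieties.

Theorem A is also a finiteness theorem. A category satisfying (b) or (c) is a filtered colimit of locally noetherian Hopf categories, just as a commutative Hopf algebra is a union of finitely generated ones. It is also generated by dualizable objects, since algebraic groups are quasi-projective.

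Without any further hypothesis we have the following structure theorem.

\begin{thmB}
Let $\sH$ be a commutative Hopf category. Then $A=\Aut^\otimes(\varepsilon)$ is a commutative affine group scheme, and the objects killed by the augmentation ideal form the category $\Rep(A)$. The subquotients of direct sums of copies of the unit form a Hopf subcategory, which is $\QCoh(G)$ for a pro-algebraic group $G$.
\end{thmB}

In this sense $\sH$ is an extension of $G$ by $BA$. We do not classify these extensions.

Let us compare these statements with earlier work. The reconstruction of a \emph{given} scheme or stack from its tensor category of sheaves is well understood \cite{Lu,BC,HR,St}, and for algebraic groups Theorem A(1) follows from \cite{BC}. The closest recognition theorems are those of Sch\"appi. They require the category to be generated by dualizable objects. In addition they require either a faithful exact fibre functor \cite{S1}, or characteristic zero and conditions on ranks and exterior powers \cite{S2}. None of this is available here. In particular the counit is in general neither exact nor faithful, since it sees only one point of the group. Hopf categories were introduced by Crane and Frenkel \cite{CF}. Pfeiffer \cite{Pf} relates them to compact $2$-groups, and Green \cite{Gr} relates the finite semisimple ones to fusion $2$-categories with a fibre functor. Abelian varieties, as algebraic groups, lie outside both settings.

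The paper is organized as follows. Section \ref{sec:spaces} sets up a geometric language for tensor categories. In Section \ref{sec:hopf} we show that (b) and (c) both say that the identity is a closed point. In Section \ref{sec:cover} we construct a fibre functor, and in Section \ref{sec:quot} enough quotients of finite type. Section \ref{sec:main} completes the proofs. Our use of stabilizers and of Weil's theorem on birational group laws follows the strategy of Perrin's work on quasi-compact group schemes \cite{Pe}. We also use his approximation theorem, once we have a scheme to apply it to.

\section{Tensor categories as spaces}\label{sec:spaces}

\subsection{Spaces and their products}

All categories and functors are $\Bbbk$-linear. We abbreviate ``finitely presented'' and ``finitely generated'' as f.p.\ and f.g.

\begin{defn}
A \emph{tensor category} is a Grothendieck abelian category with a symmetric monoidal structure that is cocontinuous in each variable. A \emph{tensor functor} is a cocontinuous strong symmetric monoidal functor. A tensor category is \emph{finitary} if it is locally finitely presented and its f.p.\ objects include the unit and are stable under $\otimes$.
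\end{defn}

\begin{nota}
(1) As in \cite{CJ}, we write a tensor category as $\Q(X)$ and call $X$ a \emph{space}. Its unit is $\sO=\sO_X$, and $\Gamma=\Hom(\sO,-)$. A morphism $f:T\to X$, or \emph{$T$-point} of $X$, is a tensor functor $f^*:\Q(X)\to\Q(T)$. Its right adjoint is $f_*$.

\noindent(2) The morphism $f$ is \emph{flat} if $f^*$ is exact, a \emph{cover} if $f^*$ is exact and faithful, and \emph{dominant} if $\sO_X\to f_*\sO_T$ is injective.

\noindent(3) The space of $\Mod(R)$ is $\Spec R$, and such spaces are called \emph{affine}. Thus $X$ is affine if and only if $\sO$ is a projective generator and $\Gamma$ commutes with direct sums.

\noindent(4) The full subcategory of subquotients of direct sums of copies of $M$ is $\sigma[M]$.
\end{nota}

The tensor product $\boxtimes$ of locally presentable categories is the coproduct of locally presentable symmetric monoidal categories; see \cite[\S6.5]{Ke}, \cite{CJ,S1}. For $P$ finitary and $X$ arbitrary we put
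\begin{equation}\label{eq:lex}
\Q(P\times X)=\Q(P)\boxtimes\Q(X)=\Lex\bigl(\Q(P)_{\rm fp}^{\rm op},\Q(X)\bigr).
\end{equation}
An object $F$ corresponds to the left exact functor defined by $\Hom(d,F(c))=\Hom(c\boxtimes d,F)$. This is a Grothendieck category. Indeed, by the Gabriel--Popescu theorem $\Q(X)$ is an exact localization of the modules over some algebra, so \eqref{eq:lex} is an exact localization of the modules over that algebra in $\Q(P)$. If $X$ is finitary, so is $P\times X$.

\begin{lem}\label{lem:prod}
Let $P$ be finitary, $M\in\Q(P)$ and $M'\in\Q(X)$.

\noindent\emph{(1)} If $u$ is an exact cocontinuous functor of Grothendieck categories, then $\id\boxtimes u$ is composition with $u$. Hence flat morphisms and covers remain so after product with $P$, the direct image $F\mapsto F(\sO_P)$ along $P\times X\to X$ commutes with flat base change, and
\[
(M\boxtimes M')(c)=\Hom(c,M)\otimes_\Bbbk M'.
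\]
In particular both projections are flat.

\noindent\emph{(2)} The $F$ with all values in $\sigma[M']$ form a class that contains $M\boxtimes M'$ and is stable under sums and subquotients.

\noindent\emph{(3)} Let $t:T\to X$ and $I=\ker(\sO_X\to t_*\sO_T)$. The kernel of $M\boxtimes\sO_X\to(\id\times t)_*(M\boxtimes\sO_T)$ is $M\boxtimes I$. In particular $\id_P\times t$ is dominant if $t$ is.
\end{lem}

\begin{proof}
The right adjoint of $\id\boxtimes u$ is composition with the right adjoint of $u$. If $u$ is exact, composition with $u$ is left adjoint to this functor, and it is exact because kernels are computed pointwise. The displayed formula is the case $u=-\otimes_\Bbbk M'$.

For (2), apply (1) to the inclusion of $\sigma[M']$. The class is then stable under colimits, and it is clearly stable under subobjects. For (3), evaluate at $c$ and take coordinates in a basis of $\Hom(c,M)$.
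\end{proof}

\subsection{Closed subspaces and localization}

An \emph{ideal} is a subobject $I\subset\sO$, and $IM$ is the image of $I\otimes M\to M$. The objects killed by $I$ form a tensor category with unit $\sO/I$. Its space is the \emph{closed subspace} $V(I)$, which is finitary if $X$ is. A point $f$ factors through $V(I)$ exactly when $f^*I\to\sO$ is zero. Thus closed subspaces have inverse images, and direct image along a closed immersion commutes with any base change.

We call $V(I)$ \emph{finitely defined} if $I$ is f.g. If a filtered intersection of closed subspaces lies in a finitely defined one, then so does one of its members. We refer to this fact as \emph{compactness}.

\begin{lem}\label{lem:nil}
If $I$ is nilpotent and $V(I)$ is affine, then $X$ is affine.
\end{lem}

\begin{proof}
Let $0\to M\to E\to\sO\to0$ be exact, with $IM=0$. The map $I\otimes E\to E$ factors through $I\otimes\sO=I$, and the composite $I\to E\to\sO$ is the inclusion. Hence $IE\cap M=0$. So $E/IE$ is an extension of $\sO/I$ by $M$ on $V(I)$. It splits, and so does $E$.

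Filtering arbitrary objects by powers of $I$, we see that $\sO$ is projective and that $\Gamma$ commutes with sums. A non-zero object has a non-zero subobject killed by $I$, and hence a non-zero section. So $\sO$ is a generator.
\end{proof}

A proper ideal $\fp$ is \emph{prime} if $IJ\subset\fp$ implies $I\subset\fp$ or $J\subset\fp$. An object is \emph{$\fp$-torsion} if it lies in the localizing subcategory generated by the objects killed by some ideal not contained in $\fp$. The proof of the next lemma uses the idals of Brandenburg \cite{Br}.

\begin{lem}\label{lem:loc}
Let $X$ be finitary and $\fp$ prime.

\noindent\emph{(1)} The quotient of $\Q(X)$ by the $\fp$-torsion objects is a finitary tensor category $\Q(X_\fp)$. The quotient functor $j^*$ is a tensor functor that preserves f.p.\ objects, and $j^*\fp$ is the largest proper ideal on $X_\fp$.

\noindent\emph{(2)} If $\fp$ is minimal and $J\subset\fp$ is f.g., then $\fa J^n=0$ for some $n$ and some $\fa\not\subset\fp$.
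\end{lem}

\begin{proof}
(1) A f.g.\ ideal $\fa\not\subset\fp$ is the image of a map $u:D\to\sO$ with $D$ f.p. Replacing $D$ by the cokernel of $u\otimes1-1\otimes u:D\otimes D\to D$, we may assume $u\otimes1=1\otimes u$. Then $\fa$ kills the kernel and the cokernel of $D\otimes M\to M$, for every $M$.

Call $L$ local if $\Hom(M,L)=\operatorname{Ext}^1(M,L)=0$ for all torsion $M$. A local $L$ satisfies $L\cong\iHom(D,L)$ for all such $D$. Conversely, assume these isomorphisms, and let $\fa M=0$. Then $\Hom(M,L)=0$. For an extension $E$ of $M$ by $L$, the map $D\otimes E\to E$ lands in $L$, and it corresponds to a retraction $E\to L$. Torsion objects are transfinite extensions of objects such as $M$, so $L$ is local.

Therefore local objects are stable under $\iHom(M,-)$, and the quotient is monoidal by \cite{Day}. They are also stable under filtered colimits, so $j^*$ preserves f.p.\ objects and the quotient is finitary. Finally, $j^*I=\sO$ if $I\not\subset\fp$, while $\sO/\fp$ has no non-zero torsion subobject.

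(2) Otherwise choose, by Zorn's lemma, an ideal maximal among those containing none of the f.g.\ ideals $\fa J^n$, with $\fa\not\subset\fp$ f.g.\ and $n\geq0$. It is prime, lies in $\fp$ and does not contain $J$. This contradicts minimality.
\end{proof}

\subsection{Spaces with an affine cover}

A \emph{geometric sheaf} is an fpqc sheaf on $\Bbbk$-algebras (in a fixed universe) that has closed diagonal and receives a faithfully flat morphism from an affine scheme.

\begin{lem}\label{lem:geom}
\emph{(1)} Let $X$ be a finitary space with closed diagonal, and $f:V\to X$ a cover with $V$ affine. Then the isomorphism classes of affine points of $X$ form a geometric sheaf covered by $V$, whose category of quasi-coherent sheaves is $\Q(X)$.

\noindent\emph{(2)} An affine point $f$ of a geometric sheaf is flat if $f^*$ is exact, and faithfully flat if $f^*$ is also faithful.

\noindent\emph{(3)} A geometric sheaf $Z$ with $\QCoh(Z)\simeq\Mod(R)$ is $\Spec R$.
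\end{lem}

\begin{proof}
(1) Points have no automorphisms because the diagonal is closed, so they form a sheaf by descent of modules. Let $g:\Spec R\to X$. The space $V\times_X\Spec R$ is closed in $V\times\Spec R$, so it is an affine scheme $\Spec R'$. Factor $g$ as its graph followed by a projection. By Lemma \ref{lem:prod}(1),
\[
f^*g_*M=M\otimes_RR'\qquad\text{for }M\in\Mod(R).
\]
The left side is left exact in $M$. It is non-zero for $M\neq0$, since $\Gamma(g_*M)=M$. Hence $R'$ is faithfully flat over $R$. By Beck's theorem $f^*$ is comonadic, and the formula for $g=f$ identifies its comonad with that of the groupoid $V\times_XV\rightrightarrows V$.

The same formula proves (2). In (3), let $f:\Spec R'\to Z$ be faithfully flat. Then $R\to R'$ is faithfully flat, and $\Spec R'\times_Z\Spec R'$ has coordinate ring $f^*f_*R'=R'\otimes_RR'$.
\end{proof}

\section{Commutative Hopf categories}\label{sec:hopf}

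\subsection{Group spaces}

\begin{defn}\label{def:hopf}
(1) A \emph{group space} is a finitary space $X$ with morphisms $\mu:X\times X\to X$, $e:\Spec\Bbbk\to X$ and $\iota:X\to X$, whose inverse image functors preserve f.p.\ objects, and which satisfy the group axioms up to isomorphism. We impose no coherence conditions on these isomorphisms.

\noindent(2) A \emph{commutative Hopf category} is the category $\Q(X)$ of a group space, with $\Delta=\mu^*$, $\varepsilon=e^*$ and $\mathsf S=\iota^*$. Morphisms are isomorphism classes of tensor functors that commute with $\Delta$ up to isomorphism.

\noindent(3) The \emph{augmentation ideal} is $\fm=\ker(\sO\to e_*\Bbbk)$. We call $X$ \emph{separated} if $e$ identifies $\Spec\Bbbk$ with $V(\fm)$.

\noindent(4) We write $e_T$ for the composite $T\to\Spec\Bbbk\to X$. The functor $\Aut^\otimes(\varepsilon)$ sends $R$ to the group of automorphisms of $e_{\Spec R}$.
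\end{defn}

The \emph{shears} $(x,y)\mapsto(x,xy)$ and $(x,y)\mapsto(xy,y)$ are automorphisms of $X\times X$. Suppose that $T\to X$ is flat and that $W\to X$ is any morphism with $W$ finitary. Then
\begin{equation}\label{eq:flat}
T\times W\to X,\quad(t,w)\mapsto tw,\qquad\text{is flat.}
\end{equation}
Indeed, it is $T\times W\to X\times W$ followed by a shear and a projection. If $X$ is separated, a shear also shows that its diagonal is closed. In that case we identify isomorphic points, so that $X(T)$ is a group.

\begin{ejs}
(1) For an algebraic group $G$ we have $\QCoh(G\times G)=\QCoh(G)\boxtimes\QCoh(G)$ by \cite{S1,Br}. So $G$ is a separated group space. Passing to filtered colimits, every pro-algebraic group defines a group space. An infinite product of elliptic curves is an example that is not a scheme.

\noindent(2) For a commutative affine group scheme $A$, the category $\Rep(A)$ of all its representations is a commutative Hopf category, with $\Aut^\otimes(\varepsilon)=A$.

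\noindent(3) Sheaves of vector spaces on the topological circle satisfy the Hopf identities and condition (b), but they do not form a finitary category. So the finitary hypothesis cannot be dropped from Theorem A.
\end{ejs}

\subsection{Equivariant objects}

Let $X$ be separated and $N\subset X$ a closed subgroup. Let $p,a:X\times N\to X$ be the projection and the multiplication. We write $\Q(X)^N$ for the category of objects $M$ equipped with an isomorphism $p^*M\cong a^*M$ satisfying the cocycle condition. It is locally presentable, being a limit of such categories along cocontinuous functors. Since $p$ and $a$ are flat, it is a tensor category, and its forgetful functor is exact and faithful.

\begin{prop}\label{prop:sq}
Let $X$ be a separated group space.

\noindent\emph{(1)} For $M,M'\in\Q(X)^N$ we have $M\otimes M'\in\sigma[M']$ in $\Q(X)^N$.

\noindent\emph{(2)} If $M\in\Q(X)$ is f.g., then $\sO/\ann M\in\sigma[M]$, where $\ann M$ is the largest ideal killing $M$.
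\end{prop}

\begin{proof}
(1) By Lemma \ref{lem:prod}(1), $\Q(X)\boxtimes\Q(X)^N$ is the category of objects on $X\times X$ that are equivariant for the action of $N$ on the second factor. Let $E\subset X\times X$ be the closed subspace $\{(x,y):x^{-1}y\in N\}$. The equivariant structure of $M$ gives an isomorphism
\[
F:=\bigl(\sO\boxtimes(M\otimes M')\bigr)\otimes\sO_E\cong(M\boxtimes M')\otimes\sO_E,
\]
which is equivariant by the cocycle condition. So $F$ is a quotient of $M\boxtimes M'$, and $F(\sO)\in\sigma[M']$ by Lemma \ref{lem:prod}(2). The second projection $E\to X$ is isomorphic to $N\times X\to X$. Hence the natural map from $M\otimes M'$ to $F(\sO)=\Gamma(\sO_N)\otimes_\Bbbk(M\otimes M')$ is injective.

(2) The direct image of $M$ under the diagonal is a quotient of $\sO\boxtimes M$, and its value at $c$ is $\iHom(c,M)$. So this object lies in $\sigma[M]$. If $c\to M$ is surjective, then $\sO/\ann M$ embeds in $\iHom(c,M)$.
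\end{proof}

\begin{rem}\label{rem:field}
Property (1) passes to monoidal quotients by localizing subcategories. In a tensor category with this property, let $\fn$ be a maximal ideal. Any $M$ killed by $\fn$ equals $M\otimes\sO/\fn$, so it is a direct sum of copies of the simple object $\sO/\fn$. Thus $V(\fn)$ is the spectrum of a field.
\end{rem}

\subsection{The closure of the identity}

\begin{thm}\label{thm:closure}
Let $X$ be any group space. Then $A=\Aut^\otimes(\varepsilon)$ is a commutative affine group scheme, and $\varepsilon$ induces an equivalence $\Q(V(\fm))\simeq\Rep(A)$.
\end{thm}

\begin{proof}
The points $e$ of $V(\fm)$ and $(e,e)$ of $V(\fm)\times V(\fm)$ are dominant, so $\mu$ and $\iota$ preserve $V(\fm)$. We may therefore assume $\fm=0$, that is, $\sO\subset B:=e_*\Bbbk$. We claim that $\varepsilon$ is exact and faithful. To prove the claim we may extend scalars and take $\Bbbk$ algebraically closed.

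Let $i:X\to X\times X$ be $x\mapsto(e,x)$. Evaluating at $c$ shows that $i_*M=B\boxtimes M$, which contains $\sO\boxtimes M$. The shear $(x,y)\mapsto(x,xy)$ fixes $i$ and pulls $\sO\boxtimes M$ back to $\mu^*M$. This and the symmetric argument give embeddings
\[
\mu^*M\hookrightarrow B\boxtimes M,\qquad\mu^*M\hookrightarrow M\boxtimes B.
\]

\emph{Simple objects are invertible.} Let $S$ be simple, and define $P$ by $\Hom(c,P)=\Hom(c\boxtimes S,\mu^*S)$. By the first embedding and Lemma \ref{lem:prod}(2), $\mu^*S$ lies in $\Q(X)\boxtimes\sigma[S]$. So $P\boxtimes S\to\mu^*S$ is surjective. Let $d\to S$ be a surjection with $d$ f.p. Then $P$ embeds in the value of $\mu^*S$ at $d$ in the second variable, and this value lies in $\sigma[S]$ by the second embedding. Hence $\mu^*S$ is a quotient of a sum of copies of $S\boxtimes S$.

Since $i^*\mu^*S=S$, the finite dimensional space $\varepsilon S$ is non-zero. The division algebra $\End(S)$ acts on it, so $\End(S)=\Bbbk$. Then $\Q(X)\boxtimes\sigma[S]\simeq\Q(X)$, so $S\boxtimes S$ is simple and $\mu^*S$ is a direct sum of copies of it. Applying $i^*$, we find that there is one copy and that $\dim\varepsilon S=1$. Pulling back along $(\id,\iota)$ gives $S\otimes\iota^*S\cong\sO$. In particular $S$ is f.p.

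\emph{The functor $\varepsilon$ preserves exact sequences $0\to M\to E\to S\to0$ with $S$ simple.} After twisting we may assume $S=\sO$. Let $u:E\to\sO$ be the projection. The map $u\otimes1-1\otimes u$ factors through a map $\kappa:E\otimes E\to M$, whose restriction to $E\otimes M$ is $u\otimes1$. If $v\in\varepsilon E$ maps to $1$, then $(\varepsilon\kappa)(v\otimes-)$ is a retraction of $\varepsilon M\to\varepsilon E$.

A non-zero f.g.\ object $E$ has a simple quotient. The kernel $M$ is f.g., because the quotient is f.p., and $\dim\varepsilon M=\dim\varepsilon E-1$. By induction $E$ has finite length equal to $\dim\varepsilon E$. Thus the right exact functor $\varepsilon$ is exact and faithful on f.g.\ objects, and the claim follows.

By Tannaka duality (see \cite{Sa} and the proof of \cite[Theorem 2.11]{DM}), $\Q(X)$ is the category of representations of the affine monoid scheme $A'=\End^\otimes(\varepsilon)$. The morphism $\mu$ induces a homomorphism $A'\times A'\to A'$ that is bijective on each factor, so $A'$ is commutative. By the axiom for $\iota$, this homomorphism sends $(\gamma,\iota\gamma)$ to the identity. So every point $\gamma$ of $A'$ is invertible, and $A'=A$.
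\end{proof}

Right translation by a point $x:T\to X$ gives a bijection $\Aut(e_T)\to\Aut(x)$, compatible with pullback in $T$. In particular, the universal automorphism of $e$ over $A$ gives an automorphism $\beta$ of the projection $A\times X\to X$.

\begin{cor}\label{cor:sep}
Conditions \emph{(b)} and \emph{(c)} of Theorem A are each equivalent to the separatedness of $X$.
\end{cor}

\begin{proof}
If $X$ is separated, (b) holds by Proposition \ref{prop:sq}(1). Assume (b). The automorphism $\beta$ is trivial on $\sO$, and the projection is flat, so $\beta$ is trivial on all objects. Restricting to $A\times e$ gives (c). Finally, (c) implies separatedness by Theorem \ref{thm:closure}.
\end{proof}

\section{Construction of a fibre functor}\label{sec:cover}

In this section and the next, $X$ is a separated group space.

\subsection{Stabilizers}

\begin{defn}
A closed subgroup of $X$ is \emph{large} if it contains a finitely defined closed subspace that contains $e$.
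\end{defn}

Finite intersections of large subgroups are large.

\begin{lem}\label{lem:stab}
\emph{(1)} Every f.g.\ subobject $M\subset\sO^r$ is stable under a large normal subgroup.

\noindent\emph{(2)} Every finitely defined closed subspace containing $e$ contains a large normal subgroup.

\noindent\emph{(3)} Every f.p.\ object has an equivariant structure for some large normal subgroup. If $N$ is large, a morphism in $\Q(X)$ between $N$-equivariant f.p.\ objects is equivariant for some large normal $N'\subset N$.
\end{lem}

\begin{proof}
(1) For a $T$-point $x$, let $M(x)\subset\sO_T^r$ be the image of $x^*M$. Let $N^+(T)$ be the set of $n$ such that $M(xny)\subset M(xy)$ for all points $x,y$ with values in any space over $T$. This is a submonoid stable under conjugation.

It suffices to test the condition on $X\times X\times T$. Put $C=\mu^*(\sO^r/M)$. On $(X\times X)\times X$, with coordinates $(x,y,n)$, let $F$ be the image of $M(xny)$ in $\sO^r/M(xy)=C\boxtimes\sO$. By the formula in Lemma \ref{lem:prod}(1), there is a smallest ideal $I$ with $F\subset C\boxtimes I$. By Lemma \ref{lem:prod}(3), $N^+=V(I)$.

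Since $e\in N^+$, we have $F\subset C\boxtimes\fm$. Since $F$ is f.g., $F\subset C\boxtimes J$ for a f.g.\ ideal $J\subset\fm$. So $V(J)\subset N^+$, and $N=N^+\cap(N^+)^{-1}$ is as required.

(2) Apply the construction to the ideal $M$ of the subspace. For $n\in N(T)$ we get $M(n)=M(e)=0$.

(3) By (b), a f.p.\ object is $M/M'$ with $M'\subset M\subset\sO^r$ both f.g. Now apply (1). The defect of equivariance of a morphism $M_1\to M_2$ is a map $p^*M_1\to a^*M_2$ on $X\times N$, which vanishes on $X\times e$. Its source is f.p., so it vanishes on $X\times(N\cap V(J))$ for some f.g.\ $J\subset\fm$. Now apply (2).
\end{proof}

\subsection{The generic point}

Fix a minimal prime $\fp\subset\fm$, and put $T=X_\fp$. By Remark \ref{rem:field}, its maximal ideal defines a point $\eta:\Spec K\to T$, with $K$ a field. We also write $\eta$ for its image in $X$.

Let $N$ be a large subgroup, and $\fq$ the largest $N$-stable ideal contained in $\fp$. Let $\Q(T_N)$ be the quotient of $\Q(X)^N$ by the objects that are $\fp$-torsion in $\Q(X)$. The morphisms inverted are those inverted by $j^*$, so this is a tensor category, and there is a cover $T\to T_N$. The image of $\fq$ is the largest proper ideal on $T_N$. By Remark \ref{rem:field} it cuts out $\Spec F$, for a subfield $F\subset K$.

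\begin{prop}\label{prop:generic}
The field $F$ is finitely generated over $\Bbbk$, and the spaces $T_N$ and $T$ are affine.
\end{prop}

\begin{proof}
Choose a finitely defined $W$ with $e\in W\subset N$. Let $W'\subset\Spec K\times T$ be its inverse image under $(\eta,t)\mapsto\eta^{-1}t$. Its intersection with $\Spec(K\otimes_\Bbbk K)$ is finitely defined and contains the diagonal. The ideal of the diagonal is generated by the elements $f\otimes1-1\otimes f$. Hence, for some finitely generated subfield $K_0\subset K$,
\[
\Spec(K\otimes_{K_0}K)\subset W'.
\]
The two points of $T$ with values in $K\otimes_{K_0}K$ therefore differ by a point of $N$. So they induce isomorphic tensor functors on $\Q(X)^N$, and hence on $\Q(T_N)$. It follows that $f\otimes1=1\otimes f$ in $K\otimes_{K_0}K$ for all $f\in F$. Thus $F\subset K_0$, and $F$ is finitely generated.

For f.g.\ $J\subset\fp$, put $T_J=V(j^*J)$. Since $T$ is finitary, $K=\colim\Gamma(\sO_{T_J})$. A section of $\sO_{T_J}$ that is non-zero at $\eta$ is a surjective endomorphism of $\sO_{T_J}$. Its kernel is killed by its image, so it is invertible. Write $K_0$ as the fraction field of a f.p.\ algebra. We then see that $K_0\subset K$ lifts to $K_0\to\Gamma(\sO_{T_J})$, compatibly for all large enough $J$.

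Let $E_J=\Spec K\times_{K_0}T_J$. These closed subspaces of $\Spec K\times T$ have intersection $\Spec(K\otimes_{K_0}K)$. By compactness, $E_J\subset W'$ for some $J$. On $E_J$ we then have $t\in\eta N\subset V(\fq)$. The projection $E_J\to T_J$ is dominant, because the direct image of the unit is $K\otimes_{K_0}\sO_{T_J}$. So $T_J$ maps into $V(\fq)$, that is, $j^*\fq\subset j^*J$.

By Lemma \ref{lem:loc}(2), $\fq$ is nilpotent on $T$, and hence on $T_N$. By Lemma \ref{lem:nil}, $T_N$ is affine.

Now let $N$ vary. By Lemma \ref{lem:stab}(3), for each f.p.\ $M$ the object $j^*M$ is pulled back from some $T_N$. So it is generated by its sections, and $\sO_T$ is a generator. If $E\to\sO_T$ is surjective, some section of $E$ has image non-zero at $\eta$, hence invertible. So $\sO_T$ is also projective, and $T$ is affine.
\end{proof}

\subsection{An affine cover}

\begin{thm}\label{thm:cover}
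There is a cover $f:V\to X$, with $V$ affine, such that $f^*$ preserves f.p.\ objects.
\end{thm}

\begin{proof}
For each maximal ideal $\fn$, choose a field $L_\fn\supset K$ and a point $x_\fn\in V(\fn)(L_\fn)$. Put $g_\fn=\eta^{-1}x_\fn$. By \eqref{eq:flat}, the morphism
\[
f_\fn:T\times\Spec L_\fn\to X,\qquad t\mapsto tg_\fn,
\]
is flat. Its source is affine, and $x_\fn$ factors through it. By Proposition \ref{prop:sq}(2), for $M$ f.g.,
\begin{equation}\label{eq:ann}
f_\fn^*M=0\quad\Longrightarrow\quad\ann M\not\subset\fn.
\end{equation}

To combine these morphisms we need a bound on ranks. Let $M$ be f.p., and let $M_r$ be the image of the antisymmetrizer $\sum_\tau\operatorname{sgn}(\tau)\tau$ on $M^{\otimes r}$. The module $f_\fn^*M$ is f.g., so $f_\fn^*M_r=0$ for $r$ large, depending on $\fn$. Since $M_{r+1}$ is a quotient of $M_r\otimes M$, the ideals $\ann M_r$ increase with $r$. By \eqref{eq:ann} their union is $\sO$, so $M_r=0$ for some $r$. Hence $\dim x^*M<r$ for every field-valued point $x$.

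Let $L=\prod L_\fn$. The functor $M\mapsto\prod g_\fn^*M$ on f.p.\ objects is right exact. Because the dimensions are bounded, it is strong monoidal and takes values in f.g.\ projective $L$-modules. It therefore extends to a point $g\in X(L)$, which restricts to each $g_\fn$.

Take $V=T\times\Spec L$ and $f(t)=tg$. This is flat by \eqref{eq:flat}, and $f^*$ preserves f.p.\ objects. By \eqref{eq:ann}, $f^*$ kills no non-zero f.g.\ object, so it is faithful.
\end{proof}

By Lemma \ref{lem:geom}, we may now regard $X$, its closed subspaces and their products as geometric sheaves, with $\Q=\QCoh$.

\section{Quotients of finite type}\label{sec:quot}

We use two classical theorems. \emph{Weil's theorem} \cite[\S5.1, Theorem 5]{BLR} says that a birational group law on a smooth variety is induced by a smooth connected algebraic group birational to it. \emph{Perrin's theorem} \cite[Th\'eor\`eme V.3.1]{Pe} says that a quasi-compact group scheme over a field is the limit of a filtered system of algebraic groups, with affine faithfully flat transition morphisms.

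\begin{lem}\label{lem:weil}
Let $\Bbbk$ be algebraically closed, and let $Z$ be a geometric sheaf of groups. Suppose that there is a flat dominant monomorphism $\xi:\Spec F\to Z$, with $F$ a finitely generated field. Then $Z$ is an algebraic group.
\end{lem}

\begin{proof}
A field-valued point is dominant if and only if it factors through $\xi$. Indeed, if it is dominant, its fibre product with the flat morphism $\xi$ is non-empty, and a non-empty affine monomorphism to the spectrum of a field is an isomorphism. Call such points generic.

Let $x\in Z(L)$, with $L$ a field, and let $b$ be the point $\xi$ over $\Frac(L\otimes F)$. Then $b$ is dominant in $Z_L$, so $xb$ and $xb^{-1}$ are generic.

The characterization of generic points applies equally to $\Spec\Frac(F\otimes F)\to Z\times Z$, which is therefore preserved by the shears. So $\mu$ induces a birational group law on a smooth model of $F$. Let $G$ be the algebraic group given by Weil's theorem.

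The multiplication $\Spec(F\otimes F)\to Z$ is flat, as in \eqref{eq:flat}. It is surjective, since $x=(xb^{-1})b$. So $Z$ is the quotient of $\Spec(F\otimes F)$ by the closed equivalence relation
\[
\{(a,b,c,d):ab=cd\}\subset\Spec F^{\otimes4}.
\]
The projection to $(b,c,d)$ identifies this relation with the base change of $\xi$ along $cdb^{-1}$. This is a flat monomorphism to the integral scheme $\Spec F^{\otimes3}$, and its image contains the generic point. So the relation is the schematic closure of the point $(cdb^{-1},b,c,d)$ over $\Frac(F^{\otimes3})$, which depends only on the birational law. The same description holds for $G$. Hence $Z\cong G$.
\end{proof}

\begin{thm}\label{thm:quot}
If $N\subset X$ is a large normal subgroup, the fpqc quotient $Z=X/N$ is an algebraic group.
\end{thm}

\begin{proof}
Let $V\to X$ be an affine cover. Then $V\times_ZV$ is closed in $V\times V$. It is flat over $V$, being a base change of the multiplication $V\times N\to X$. So $Z$ is a geometric sheaf, and $\QCoh(Z)=\Q(X)^N$ by descent. In Steps 1--3 we extend scalars and assume $\Bbbk$ algebraically closed. We keep the notation of Proposition \ref{prop:generic}.

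\emph{Step 1: $Z_0=V(\fq)\subset Z$ is an algebraic group.} The point $\eta$ is dominant in $Y=V(\fp)$, so $\Spec(K\otimes K)$ is dominant in $Y\times Y$. As $K\otimes K$ is a domain, the schematic closure of $Y^{-1}Y$ is defined by a prime ideal. This closure contains $Y$, because $e\in Y$. It equals $Y$ because $\fp$ is minimal. So $Y$ is a subgroup, and so is the closure $Z_0$ of its image in $Z$.

The functor $\eta^*$ factors as $\QCoh(Z)\to\Mod(F)\to\Mod(K)$. The first arrow has a fully faithful right adjoint, and it is exact on the objects killed by $\fq$. Hence $\Spec K\to Z_0$ is flat, and
\[
\Spec K\times_Z\Spec K=\Spec(\eta^*\eta_*K)=\Spec(K\otimes_FK).
\]
So $\eta$ descends to a flat dominant monomorphism $\Spec F\to Z_0$, and Lemma \ref{lem:weil} applies.

\emph{Step 2: $Z'=V(\fq^n)$ is open in $Z$ for some $n$.} By Lemma \ref{lem:stab}(2), choose $N_1\subset W\subset N$, with $W$ finitely defined and $N_1$ large and normal. Let $\fq_1\supset\fq$ be the ideal attached to $N_1$. Let $S_1\subset S$ be the subgroups of $X$ defined by $\fq_1$ and $\fq$. By Step 1, $G_1=S_1/N_1$ is an algebraic group. Write $\rho:S_1\to G_1$ for the projection.

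Now $S_1$ is the intersection of the $V(J)$, for f.g.\ $J\subset\fq_1$. Since $G_1$ is of finite presentation, $\rho$ extends to $V(J)$ for $J$ large enough: apply \cite[8.13.1]{EGA} on the affine schemes $V$ and $V\times_XV$. The closed subsheaves
\[
\{(s,x)\in S_1\times V(J):\rho(s)=\rho(x)\}
\]
have intersection contained in $\{s^{-1}x\in W\}$. By compactness, one of them is contained in it. As $S_1\to G_1$ is an epimorphism of sheaves, we get $V(J)\subset S_1W\subset S$. Thus $\fq\subset J\subset\fp$. By Lemma \ref{lem:loc}(2), $\fq^n$ vanishes, for some $n$, on an open $U\subset X$ containing $\eta$.

Let $\Omega$ be the image of $\{(x,s)\in X\times S:xs\in U\}$ under the first projection. It is open, because projections over a field are open maps \cite[2.4.9]{EGA}. It contains $S$, because $\eta\in U\cap S$. The projection and the multiplication $X\times S\to X$ pull $\fq$ back to the same ideal, so $\fq^n$ vanishes on $\Omega$. Hence $V(\fq^n)=\Omega$ is open in $X$, and $Z'$ is open in $Z$ by descent.

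\emph{Step 3: $Z$ becomes a scheme over some extension of $\Bbbk$.} An affine open $U_0\subset Z_0$ determines an open $U'\subset Z'$. The inverse image of $U'$ in $V$ is a nilpotent thickening of the affine scheme $U_0\times_ZV$, so it is affine. Thus $U'$ is a geometric sheaf. It is an affine scheme by Lemmas \ref{lem:nil} and \ref{lem:geom}(3). So $Z'$ is a scheme.

The open and closed subsheaf $Z'$ is defined by an idempotent of the commutative Hopf algebra $\Gamma(\sO_Z)$. Such an idempotent comes from a finite constant quotient $\pi$ of $\Spec\Gamma(\sO_Z)$. The kernel of $Z\to\pi$ is open in $Z'$, so it is a scheme. Over a field in which each non-empty fibre has a point, $Z$ is a finite disjoint union of translates of this kernel. It is then a quasi-compact group scheme.

\emph{Step 4: conclusion.} Return to an arbitrary $\Bbbk$, and choose $N_1\subset W\subset N$ as before. By Step 3, $(X/N_1)_L$ is a quasi-compact group scheme for some field $L$. By Perrin's theorem, $(N_1)_L$ is a filtered intersection of closed normal subgroups of $X_L$ with algebraic quotients. By compactness, one of them lies in $W_L\subset N_L$. So $Z_L$ is the quotient of an algebraic group by a closed normal subgroup, and is an algebraic group.

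The group $Z_L$ and its descent datum are defined over a finitely generated subalgebra of $L$. By fppf descent they come from a separated group algebraic space of finite type over $\Bbbk$. This is a scheme by \cite[Lemma 4.2]{Ar}. It equals $Z$, since the two fpqc sheaves have the same descent datum.
\end{proof}

\section{The Reconstruction and Recognition theorems}\label{sec:main}

\subsection{Proof of Theorem A}

We begin with (2). Conditions (b) and (c) are equivalent by Corollary \ref{cor:sep}. Condition (b) holds for algebraic groups by the same corollary. It then holds for pro-algebraic groups, since the transition functors are exact.

Conversely, let $X$ be a separated group space. By Theorem \ref{thm:quot}, the quotients $X/N$, for $N$ large and normal, form a pro-algebraic group $G$. Under $\QCoh(X/N)=\Q(X)^N$, the coherent sheaves are the objects that are f.p.\ in $\Q(X)$, as one checks on the cover of Theorem \ref{thm:cover}. We obtain a faithful symmetric monoidal functor
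\[
\colim_N\Coh(X/N)\longrightarrow\Q(X)_{\rm fp}.
\]
It is full and essentially surjective by Lemma \ref{lem:stab}(3). It commutes with $\Delta$, because the projections $X\to X/N$ are homomorphisms. So $\Q(X)\simeq\QCoh(G)$.

We turn to (1). For a quasi-compact quasi-separated scheme $Y$, the tensor functors $\QCoh(Y)\to\Mod(R)$ are the $R$-points of $Y$ \cite{BC}. So the sheaf attached to $\QCoh(G)$ is $R\mapsto\lim G_\alpha(R)$, which we also denote by $G$. By Theorem \ref{thm:cover} and Lemma \ref{lem:geom}, $\QCoh(G)$ is the category of quasi-coherent sheaves on this sheaf. Hence morphisms of Hopf categories $\QCoh(G')\to\QCoh(G)$ are the same as homomorphisms of sheaves $G\to G'$.

Each $G\to G_\alpha$ is an epimorphism of sheaves, by Lemma \ref{lem:geom}(2) applied to an affine cover of $G$. A homomorphism from $G$ to an algebraic group has a finitely defined kernel. By compactness this kernel contains some $\ker(G\to G_\alpha)$, and the homomorphism factors uniquely through that $G_\alpha$. So homomorphisms of sheaves are the same as morphisms of pro-objects. \qed

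\subsection{Quasi-compact group schemes and abelian varieties}

\begin{cor}\label{cor:dict}
Theorem A restricts to contravariant equivalences between the following classes of groups and of commutative Hopf categories satisfying \emph{(b)}:

\noindent\emph{(1)} quasi-compact group schemes, and those in which, for some f.g.\ ideal $J\subset\fm$, the object $\sO/J$ is a projective generator of the objects killed by $J$;

\noindent\emph{(2)} algebraic groups, and those in which $\fm$ is f.g.;

\noindent\emph{(3)} abelian varieties, and those in which $\fm$ is f.g., $\End(\sO)=\Bbbk$, and morphisms between f.p.\ objects form finite dimensional spaces.
\end{cor}

\begin{proof}
(1) If $V(J)$ is affine, then by compactness some $\ker(G\to G_\alpha)$ is affine. So $G$ is affine over $G_\alpha$, and is a quasi-compact scheme. The converse follows from Perrin's theorem.

(2) By compactness, $\fm$ is f.g.\ exactly when $G=G_\alpha$ for some $\alpha$.

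(3) Abelian varieties have these properties. Conversely, an algebraic group with $\Gamma(\sO)=\Bbbk$ is smooth and connected, and it has an affine normal subgroup $H$ with proper quotient \cite[Lemma 3.3.2, Theorem 2]{Bri}. If $\Hom(\sO,\sO_H)$ is finite dimensional, then $H$ is finite and $G$ is proper.
\end{proof}

\begin{rem}
For an affine extension $q$ of an abelian variety, $q^*$ is a morphism of Hopf categories, from one of type (3) to one of type (1). The Hopf sheaf of \cite{RAF} is the image of the unit under its right adjoint. So the base of the extension, as well as the extension itself, has an intrinsic description.
\end{rem}

\subsection{Proof of Theorem B}

The first assertion is Theorem \ref{thm:closure}. Write $\sH=\Q(X)$ and $A=\Spec\Lambda$. Let $\beta$ be the automorphism of $A\times X\to X$ defined before Corollary \ref{cor:sep}. Let $\sH_0$ consist of the objects on which $\beta$ is trivial. It contains $\sO$ and is stable under sums, subquotients and $\otimes$.

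In a basis of $\Lambda$, the coordinates of $\beta-1:M\to\Lambda\otimes M$ are natural endomorphisms $\varphi_i$ of $M$. Almost all of them vanish if $M$ is f.g. The left adjoint $M\mapsto M/\sum\varphi_iM$ of the inclusion of $\sH_0$ therefore sends f.p.\ objects of $\sH$ to f.p.\ objects of $\sH$. So $\sH_0$ is finitary, and its inclusion preserves f.p.\ objects.

An automorphism of $e_T$ is given, on f.p.\ objects, by matrices over $\Gamma(\sO_T)$. So it comes from a morphism $T\to A$. By translation, every automorphism of every point of $X$ is a pullback of $\beta$, and hence acts trivially on $\sH_0$.

It follows that $\iota^*$ preserves $\sH_0$, and that $\varphi_i\boxtimes1$ and $1\boxtimes\varphi_i$ vanish on $\mu^*M$ for $M\in\sH_0$. Applying \eqref{eq:lex} in each variable in turn gives $\mu^*M\in\sH_0\boxtimes\sH_0$. The functors $\sH_0^{\boxtimes n}\to\sH^{\boxtimes n}$ are fully faithful by Lemma \ref{lem:prod}(1). Thus $\sH_0$ is a commutative Hopf category.

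The objects of $\sH_0$ killed by $\fm$ are trivial representations of $A$, so $\sH_0$ is separated. By Corollary \ref{cor:sep} and Theorem A, $\sH_0=\sigma[\sO]$ and $\sH_0\simeq\QCoh(G)$ for a pro-algebraic group $G$. \qed

\end{document}
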